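# Isotropic states without the Bergman kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioos proved a complete asymptotic expansion for the Hermitian product of the quantum states attached to two cleanly intersecting Bohr–Sommerfeld submanifolds of a prequantized symplectic manifold. His proof rests on the off-diagonal expansions of the generalized Bergman kernel and of Toeplitz kernels. We give a short proof that uses neither. Its only semiclassical input is the spectral gap that is needed to define the quantum space. It also gives the leading coefficient when neither submanifold is Lagrangian.

## 1. The theorem

### Setting

Let $(X,\omega)$ be a compact symplectic manifold of dimension $2n$. Let $L$ and $E$ be Hermitian bundles with Hermitian connections, where $L$ is a line bundle of curvature $-2\pi i\omega$. Let $J$ be a compatible almost complex structure, and put
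$$g_\omega=\omega(\cdot,J\cdot),\qquad \eta=g_\omega-i\omega .$$
Let $g$ be any $J$-invariant Riemannian metric. On a submanifold $S$, the metrics $g$ and $g_\omega$ induce densities $dv_S$ and $dv_{S,\omega}$. The $L^2$ product is taken with respect to $dv_X$. The brackets $\langle\cdot,\cdot\rangle$ are conjugate-linear in the first variable.

The renormalized Bochner Laplacian on $L^p\otimes E$ is
$$\Delta_p=\nabla^*\nabla-p\tau+\Phi,\qquad \tau=2\pi\sum_{j=1}^n\omega(v_j,Jv_j).$$
Here $(v_j,Jv_j)$ is a $g$-orthonormal frame and $\Phi$ is any smooth Hermitian endomorphism of $E$. By Guillemin–Uribe [GU] and Ma–Marinescu [MM1, Cor. 1.2], there are $C,\mu>0$ such that for large $p$
$$\operatorname{Spec}\Delta_p\subset[-C,C]\cup[2\mu p,\infty).\tag{1}$$
The quantum space $\mathcal H_p$ is the spectral subspace of $[-C,C]$, and $P$ is the orthogonal projection onto it. For $F\in C^\infty(X,\operatorname{End}E)$, put $T_F=PFP$.

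A *Bohr–Sommerfeld submanifold* is an immersion $\iota:\Lambda\to X$ of a compact manifold with $\iota^*\omega=0$, together with a parallel unit section $\zeta$ of $\iota^*L$. For $f\in C^\infty(\Lambda,\iota^*E)$, the *isotropic state* is $s_f=\int_\Lambda P(\cdot,\iota(y))\,\zeta^pf(y)\,dv_\Lambda(y)$. Equivalently, $s_f$ is the element of $\mathcal H_p$ such that
$$\langle s,s_f\rangle=\int_\Lambda\langle s,\zeta^pf\rangle\,dv_\Lambda\qquad\text{for all }s\in\mathcal H_p.\tag{2}$$

Consider two such data $(\Lambda_j,\iota_j,\zeta_j,f_j)$, of dimensions $d_1$ and $d_2$. Assume that they intersect *cleanly*: the fibre product $Y=\Lambda_1\times_X\Lambda_2$ is a submanifold of $\Lambda_1\times\Lambda_2$, with tangent spaces $T\Lambda_1\cap T\Lambda_2$. Let $Y_q$ be its components and put $l_q=\dim Y_q$. Since both $\zeta_j$ are parallel, $\langle\zeta_1,\zeta_2\rangle$ is a constant $\lambda_q$ on $Y_q$.

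At a point of $Y_q$, choose $g_\omega$-orthonormal bases $(e_a)$ of $T\Lambda_1$ and $(\nu_j)$ of the $g_\omega$-orthogonal complement of $TY_q$ in $T\Lambda_2$. Put
$$M_{jk}=\frac12\Big(\delta_{jk}-\sum_{a=1}^{d_1}\eta(e_a,\nu_j)\,\eta(e_a,\nu_k)\Big).$$
We shall see that $\operatorname{Re}M>0$. On symmetric matrices with positive definite real part, $\det^{-1/2}$ denotes the continuous branch that is positive on real matrices.

**Theorem.** *There are $b_{q,r}\in\mathbb C$ such that, for every $k$,*
$$\langle T_Fs_{f_1},s_{f_2}\rangle=\sum_q p^{\,n-\frac{d_1+d_2-l_q}{2}}\,\lambda_q^p\,\Big(\sum_{r=0}^k b_{q,r}\,p^{-r}+O(p^{-k-1})\Big).\tag{3}$$
*If $Y$ is empty, the product is $O(p^{-\infty})$. The leading coefficients are*
$$b_{q,0}=2^{d_1/2}\int_{Y_q}\langle Ff_1,f_2\rangle\,\frac{dv_{X,\omega}}{dv_X}\,\frac{dv_{\Lambda_1}}{dv_{\Lambda_1,\omega}}\,\frac{dv_{\Lambda_2}}{dv_{\Lambda_2,\omega}}\;\det{}^{-1/2}M\;dv_{Y_q,\omega}.\tag{4}$$
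*If $d_1=n$ and the last $l_q$ vectors $e_a$ are chosen tangent to $Y_q$, then*
$$M_{jk}=i\sum_{a=1}^{n-l_q}\eta(e_a,\nu_j)\,\omega(e_a,\nu_k).\tag{5}$$

This is the main theorem of Ioos [I1, Th. 1.2], in its general form [I1, Th. 4.4]. It contains the norm expansion [I1, Ths. 1.1 and 3.6]. Indeed, for an embedded $\Lambda$ of dimension $d$, take $\Lambda_1=\Lambda_2=Y=\Lambda$. Then $\lambda=1$ and $M$ is the empty matrix, so
$$\langle T_Fs_f,s_f\rangle\sim p^{\,n-d/2}\sum_{r\ge0}a_rp^{-r},\qquad a_0=2^{d/2}\int_\Lambda\langle Ff,f\rangle\,\frac{dv_{X,\omega}}{dv_X}\,\frac{dv_\Lambda}{dv_{\Lambda,\omega}}\,dv_\Lambda.\tag{6}$$
Section 5 treats non-compact manifolds and orbifolds. It also records two small corrections to the statements in [I1].

### Previous proofs, and what is new

For Lagrangian submanifolds of compact Kähler manifolds, the expansion is due to Borthwick, Paul and Uribe [BPU]. They obtained it in half-integer powers of $p$, using the Hermite distributions of Boutet de Monvel and Guillemin [BG]. Charles [C1] treated discrete intersections in that setting. Paoletti [Pa] studied pointwise scaling asymptotics. Tiba [T] recently computed the first correction term for Lagrangian states from the Bergman kernel expansion.

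The only proof of the general theorem that I know is that of [I1], which the later papers [I2] and [ILMM2] quote. It starts from the off-diagonal decay and expansion of the generalized Bergman kernel [MM2] and of Toeplitz kernels [ILMM1]. It then integrates these expansions over $\Lambda_1\times\Lambda_2$ on shrinking balls, treating norms, discrete intersections and clean intersections in turn.

The proof below neither uses nor reproves any kernel estimate. The idea is as follows. The state $s_f$ is the projection of a delta section on $\Lambda$. The operator $A=\Delta_p/p$ is $O(1/p)$ on $\mathcal H_p$, so we may change that delta section by a term $A^m\beta$ with $m$ large. By ellipticity, such a change turns it into a smooth bump of width $p^{-1/2}$. A finite Neumann series computes the projection of the bump. What remains is one integral over $\Lambda_2$. After normalization it is a smooth even function of $p^{-1/2}$, and (3) is its Taylor expansion.

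The new contributions are this argument, which treats all cases at once, and the explicit formula (4) when $d_1,d_2<n$.

The individual tools are known. Rescaling in a radial gauge to reach a harmonic oscillator is used in [MM2]. Schwartz profiles along isotropic submanifolds come from [BG] and [GUW]. Approximation of resolvents by those of model operators appears in [MM2], [C2] and [K]. Besides (1), we use two textbook facts: Borel summation of symbols, and the description of Schwartz space by Hermite coefficients.

## 2. Rescaling along one submanifold

Fix $(\Lambda,\iota,\zeta,f)$, and put
$$d=\dim\Lambda,\qquad c=2n-d,\qquad h=p^{-1/2},\qquad A=h^2\Delta_p .$$
By linearity we may assume that $f$ is supported in a small coordinate ball $U\subset\Lambda$ which is embedded in $X$.

**Coordinates.** Since $\Lambda$ is isotropic, there is a $g_\omega$-orthonormal frame $(e_j,Je_j)_{j\le n}$ of $TX|_U$ with $e_1,\dots,e_d$ tangent to $\Lambda$. Identify the $g_\omega$-normal spaces with $\mathbb R^c=\mathbb R^d\times\mathbb C^{n-d}$ by
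$$(t,w)\mapsto\sum_{j\le d}t_j\,Je_j+\sum_{j>d}w_j\,e_j,$$
where $i$ acts as $J$. Write $v=v'+v''$ for the tangential and normal parts of $v\in T_yX$.

For small $\varepsilon$, the map $(y,z)\mapsto\exp_yz$ is a chart on $\Omega=U\times\{|z|<2\varepsilon\}$. We also regard $v$ as a constant vector in this chart. Trivialize $E$ unitarily on $\Omega$. Fix a smooth even function $\chi$ on $\mathbb R^c$, equal to $1$ near $0$ and supported in $\{|z|\le\varepsilon\}$.

**Gauge.** Extend $\zeta$ to a unit section $\sigma$ of $L|_\Omega$ by parallel transport along the rays in $z$. Write $\nabla\sigma=-2\pi i\,\alpha\otimes\sigma$, so that $d\alpha=\omega$. The form $\alpha$ annihilates the radial field $\mathcal R=z\cdot\partial_z$. It vanishes at $z=0$, because $\zeta$ is parallel.

Cartan's formula gives $\mathcal L_{\mathcal R}\alpha=\omega(\mathcal R,\cdot)$. The operator $\mathcal L_{\mathcal R}$ multiplies terms $z_j\,dy_k$ by $1$ and terms $z_j\,dz_k$ by $2$. Hence
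$$\alpha_{(y,z)}(v)=\omega_y\big(z,v'+\tfrac12v''\big)+O(|z|^2|v|).\tag{7}$$

**Profiles.** A *profile* is a smooth $\mathbb C^{\operatorname{rk}E}$-valued function $a(y,Z,h)$ on $U\times\mathbb R^c\times[-1,1]$ such that

- $a$ vanishes unless $y\in\operatorname{supp}f$ and $|hZ|\le\varepsilon$;
- $a$ and all its derivatives decrease rapidly in $Z$, uniformly in $(y,h)$.

Call $a$ *even* if $a(y,-Z,-h)=a(y,Z,h)$. By Taylor's formula, a profile that vanishes at $h=0$ is $h$ times a profile. For $h=p^{-1/2}$, a profile defines a smooth section on $X$,
$$[a]=a(y,z/h,h)\,\sigma^p,\qquad\text{with}\quad\|[a]\|=O(1).$$

**The rescaled operator.** In the chart,
$$A=-\sum g^{jk}(h\nabla_j)(h\nabla_k)+h\sum\gamma^j\,(h\nabla_j)-\tau+h^2\Phi,$$
with coefficients smooth in $(y,z)$. Let $\Gamma^E$ be the connection form of $E$. The substitution $z=hZ$ turns $h\nabla_v$ into
$$h\,\partial^y_{v'}+\partial^Z_{v''}-2\pi i\,h^{-1}\alpha_{(y,hZ)}(v)+h\,\Gamma^E_{(y,hZ)}(v).$$
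Since $\alpha$ vanishes at $z=0$, the function $h^{-1}\alpha_{(y,hZ)}(v)$ is a sum of terms $Z_j\alpha_j(y,hZ)$ with $\alpha_j$ smooth. So the displayed operator is smooth across $h=0$ and preserves profiles. It changes sign under $(Z,h)\mapsto(-Z,-h)$.

Therefore
$$A[a]=[\mathcal Aa],$$
where $\mathcal A$ is a differential operator in $(y,Z)$, depending smoothly on $h$, which preserves profiles and commutes with $(Z,h)\mapsto(-Z,-h)$.

At $h=0$ the derivatives in $y$ disappear. By (7), $h\nabla_v$ becomes
$$D_v=\partial^Z_{v''}-2\pi i\,\omega\big(Z,v'+\tfrac12v''\big).$$
Because $\Lambda$ is isotropic, $[D_u,D_v]=-2\pi i\,\omega(u,v)$. Put $B_v=D_v+iD_{Jv}$. Then $B_v^*B_v=-D_v^2-D_{Jv}^2-2\pi\omega(v,Jv)$, with adjoints taken in $L^2(\mathbb R^c)$. Thus at $h=0$ the operator $\mathcal A$ is
$$\mathcal A_0(y)=\sum_{j=1}^nB_{v_j}^*B_{v_j}.\tag{8}$$

## 3. The shape of an isotropic state

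For $Z=(t,w)$ and $y\in U$, put
$$G(Z)=e^{-\pi|t|^2-\frac\pi2|w|^2},\qquad \rho(y)=\frac{dv_{X,\omega}}{dv_X}\,\frac{dv_\Lambda}{dv_{\Lambda,\omega}}.$$
Along $U$ we have $dv_{X,\omega}=dv_{\Lambda,\omega}\,dz$, and so $\rho\,dv_X=dv_\Lambda\,dz$.

**Lemma 1 (the model).** *Decrease $\mu$ in (1) if necessary. For $|\kappa|=\mu$, the operator $\kappa-\mathcal A_0(y)$ is invertible on Schwartz space, and its inverse preserves families that are smooth in $(y,h,\kappa)$. Moreover,*
$$\Pi=\frac1{2\pi i}\oint_{|\kappa|=\mu}(\kappa-\mathcal A_0)^{-1}d\kappa$$
*is the orthogonal projection onto the closed span of the functions $w^\gamma G$, $\gamma\in\mathbb N^{n-d}$.*

*Proof.* The operators $B_j=B_{e_j}$ do not depend on $y$:
$$B_j=i(\partial_{t_j}+2\pi t_j)\quad(j\le d),\qquad B_j=2\partial_{\bar w_j}+\pi w_j\quad(j>d).$$
They commute, they annihilate $G$, and $[B_j,B_k^*]=4\pi\delta_{jk}$. On polynomial multiples of $G$, the operator $B_j$ lowers the degree, and $B_j^*$ raises it by at most one.

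Let $V_k$ be the space of Hermite functions of degree $k$: the polynomial multiples of $G$ of degree at most $k$ that are orthogonal to those of lower degree. By adjointness, $B_jV_k\subset V_{k-1}$ and $B_j^*V_{k-1}\subset V_k$.

Put $N=\sum B_j^*B_j$. Since $NB_j=B_j(N-4\pi)$, induction on $k$ shows that the eigenvalues of $N$ on $V_k$ lie in $\{0,4\pi,\dots,4\pi k\}$. The kernel of $N$ is the common kernel of the $B_j$, which is spanned by the $w^\gamma G$.

As $B_{Jv}=-iB_v$, formula (8) reads $\mathcal A_0=\sum H_{jk}(y)B_j^*B_k$, with $H(y)$ smooth and positive definite. So $\mathcal A_0$ preserves each $V_k$ and lies between two positive multiples of $N$. It therefore has the same kernel as $N$, and its other eigenvalues are at least $2\mu$ if $\mu$ is small. This identifies $\Pi$.

On $V_k$, the resolvent has norm at most $1/\mu$, and each $y$-derivative of $\mathcal A_0$ has norm $O(k)$. So each derivative of the resolvent grows at most polynomially in $k$. Schwartz space, with its topology, is characterized by the rapid decay of the components in the $V_k$ [RS, Th. V.13]. The first assertion follows. ∎

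**Lemma 2 (removing the delta section).** *For each integer $m>n$ there are an even profile $a$ and a continuous function $\beta(y,Z,h)$, both supported in $\{y\in\operatorname{supp}f,\ |Z|\le\varepsilon\}$, such that for every smooth section $s$ of $L^p\otimes E$,*
$$\int_\Lambda\langle s,\zeta^pf\rangle\,dv_\Lambda=h^{-c}\big(\langle s,[a]\rangle+\langle A^ms,[\beta]\rangle\big).\tag{9}$$
*Moreover, $\Pi a|_{h=0}=2^{d/2}\rho fG$.*

*Proof.* We solve
$$\rho f\,\delta(Z)=a+\mathcal A^m\beta\tag{10}$$
by the classical elliptic iteration, with $h$ as a smooth parameter. For $\theta\in\mathbb R^c$,
$$e^{-iZ\cdot\theta}\mathcal A^me^{iZ\cdot\theta}=Q^m+R.$$
Here $Q=|\theta\cdot dz|_g^2$, evaluated at $(y,hZ)$, is a positive definite quadratic form in $\theta$. The term $R$ is a differential operator in $(y,Z)$ whose coefficients are polynomials in $\theta$ of degree less than $2m$. Put
$$\beta_0=\rho f\,\chi(Z)\,(1-\chi(\theta))\,Q^{-m},\qquad \beta_{j+1}=-Q^{-m}R\beta_j.$$
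Then $\beta_j$ is a symbol in $\theta$ of order $-2m-j$. Take a Borel sum $\hat\beta=\sum_j(1-\chi(\varepsilon_j\theta))\beta_j$, with $\varepsilon_j\to0$ fast enough [H, Prop. 18.1.3].

By telescoping, $(Q^m+R)\hat\beta-\rho f\chi(Z)$ decreases rapidly in $\theta$, with all its derivatives. Define
$$\beta=(2\pi)^{-c}\int e^{iZ\cdot\theta}\hat\beta\,d\theta .$$
This function is continuous because $2m>c$. It satisfies (10) with $a$ smooth in $(y,Z,h)$, and both functions have the stated support. Replacing $a$ and $\beta$ by their even parts preserves (10).

Now substitute $Z=z/h$ in (10), multiply by $\sigma^p$, and pair with $s$. Since $\delta(z/h)=h^c\delta(z)$ and $A$ is formally self-adjoint, we get (9).

Finally, set $h=0$ in (10) and pair with $w^\gamma G\in\ker\mathcal A_0$. This shows that $\int\bar w^\gamma G\,a|_{h=0}\,dZ$ equals $\rho f$ for $\gamma=0$, and $0$ otherwise. The $w^\gamma G$ are orthogonal and $\|G\|^2=2^{-d/2}$, which gives the last assertion. ∎

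For a sequence of smooth sections $r$, write $r=\mathcal O(h^m)$ if $\|A^jr\|=O(h^m)$ for every $j\ge0$. Thus $[a]=\mathcal O(1)$ for every profile $a$.

**Lemma 3 (projecting a profile).** *For every even profile $a$ and every $m\ge1$, there is an even profile $u$ with*
$$P[a]=[u]+\mathcal O(h^m),\qquad u|_{h=0}=\Pi a|_{h=0}.$$

*Proof.* For $|\kappa|=\mu$, put
$$R_\kappa=\chi(hZ)\,(\kappa-\mathcal A_0)^{-1},\qquad S_\kappa=1-(\kappa-\mathcal A)R_\kappa.$$
By Lemma 1, these operators act on profiles. They preserve evenness and commute with multiplication by $h$. Every profile in the image of $S_\kappa$ vanishes at $h=0$. Hence $S_\kappa^ma$ is $h^m$ times a profile, uniformly in $\kappa$.

Put $u_\kappa=R_\kappa\sum_{j<m}S_\kappa^ja$. Then $(\kappa-\mathcal A)u_\kappa=a-S_\kappa^ma$, so
$$(\kappa-A)^{-1}[a]=[u_\kappa]+(\kappa-A)^{-1}[S_\kappa^ma].$$
By (1), for large $p$ the resolvent $(\kappa-A)^{-1}$ is uniformly bounded on $|\kappa|=\mu$, and its integral over this circle is $2\pi iP$. It commutes with $A$, so the last term is $\mathcal O(h^m)$. Take $u=\frac1{2\pi i}\oint u_\kappa\,d\kappa$. ∎

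**Proposition 4.** *For every integer $m>n$ there is an even profile $u$ with*
$$T_Fs_f=h^{-c}\big([u]+\mathcal O(h^m)\big),\qquad u|_{h=0}=2^{d/2}\rho\,(Ff)\,G.$$

*Proof.* By (2) and (9),
$$h^cs_f=P[a]+A^mP[\beta].$$
By (1), $\|A^jP\|=O(h^{2j})$ for all $j\ge0$, so the second term is $\mathcal O(h^m)$. Lemma 3 now gives $h^cs_f=[u_1]+\mathcal O(h^m)$, with $u_1$ even and $u_1|_{h=0}=2^{d/2}\rho fG$.

The operator $PF$ preserves $\mathcal O(h^m)$. It remains to apply Lemma 3 to the even profile $F(y,hZ)u_1$, noting that $\Pi G=G$. ∎

## 4. Proof of the theorem

Both (3) and (4) are additive in $f_1$ and $f_2$. So we may localize $f_1$ as in Section 2 and apply Proposition 4 to $\Lambda_1$. By (2) for $\Lambda_2$,
$$\langle T_Fs_{f_1},s_{f_2}\rangle=h^{d_1-2n}\int_{\Lambda_2}\langle[u],\zeta_2^pf_2\rangle\,dv_{\Lambda_2}+O(h^{m-4n}).\tag{11}$$
Here the remainder is bounded by applying (9) to finitely many pieces of $\Lambda_2$. The integer $m$ is as large as we please.

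**Localization.** Regard $y$ and $z$ as functions on $\iota_2^{-1}(\Omega)\subset\Lambda_2$. The zero set of $z$ is the part of $Y$ lying over $U$. Cleanness says that it is a submanifold with tangent space $\ker dz$.

The integrand in (11) is supported in a fixed compact subset of $\iota_2^{-1}(\Omega)$. It is $O(h^\infty)$ outside any neighbourhood of $\{z=0\}$, by the rapid decay of $u$. This settles the case $Y=\emptyset$.

In general, by a partition of unity independent of $m$, we may assume that $f_2$ is supported in a small ball with coordinates $(\xi',\xi)\in\mathbb R^{l_q}\times\mathbb R^{d_2-l_q}$ in which
$$\{z=0\}=\{\xi=0\}\subset Y_q,\qquad \partial_{\xi_j}=\nu_j\ \text{ on }\{\xi=0\},\qquad |z|\ge|\xi|/C.$$

**The phase.** On this ball write $\zeta_2=\lambda_qe^{2\pi i\varphi}\sigma$, with $\varphi$ real and $\varphi(\xi',0)=0$. Since $\zeta_2$ is parallel, $d\varphi=\iota_2^*\alpha$. Integrating (7) along rays in $\xi$ gives
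$$\varphi=\tfrac12\omega(v'',v')+O(|\xi|^3),\qquad z=v''+O(|\xi|^2),\qquad\text{where }v=\sum\xi_j\nu_j.\tag{12}$$

**The expansion.** Write $dv_{\Lambda_2}=\psi\,d\xi'd\xi$ and substitute $\xi=h\Xi$. The main term of (11) becomes $h^{d_1+d_2-l_q-2n}\lambda_q^p\,I(h)$, where
$$I(h)=\iint e^{2\pi i\varphi/h^2}\,\big\langle u(y,z/h,h),f_2\big\rangle\,\psi\;d\xi'\,d\Xi$$
and $y,z,\varphi,f_2,\psi$ are evaluated at $(\xi',h\Xi)$.

By (12), $z/h$ and $\varphi/h^2$ are polynomials in $\Xi$ whose coefficients are smooth functions of $(\xi',h\Xi)$. So the integrand is smooth in $h$ across $h=0$. On its support $|z/h|\ge|\Xi|/C$. Hence each of its $h$-derivatives decreases rapidly in $\Xi$, uniformly in $h$, and $I$ is smooth.

Since $u$ is even, the change of variables $\Xi\mapsto-\Xi$ gives $I(-h)=I(h)$. Taylor's formula for $I$ therefore involves only powers of $h^2=p^{-1}$. Taking $m$ large gives (3). For each localized term the coefficients do not depend on the large integer $m$, by uniqueness of asymptotic expansions.

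**The leading coefficient.** Now put $v=\sum\Xi_j\nu_j$. By (12) and Proposition 4,
$$I(0)=2^{d_1/2}\int_{Y_q}\rho\,\langle Ff_1,f_2\rangle\,\frac{dv_{\Lambda_2}}{dv_{\Lambda_2,\omega}}\Big(\int G(v'')\,e^{\pi i\omega(v'',v')}\,d\Xi\Big)\,dv_{Y_q,\omega}.$$
Write $v'=\sum x_ae_a$ and $v''=(t,w)$. Then $\omega(v'',v')=-x\cdot t$ and $\eta(e_a,v)=x_a-it_a$. The inner integrand is thus the exponential of $-\pi$ times
$$|t|^2+\tfrac12|w|^2+i\,x\cdot t=\tfrac12\Big(|v|_{g_\omega}^2-\sum_a\eta(e_a,v)^2\Big)=\sum_{j,k}M_{jk}\Xi_j\Xi_k.$$
The real part is positive definite, since $v''\ne0$ for $\Xi\neq0$. So the inner integral is the Gaussian integral $\det^{-1/2}M$. This proves (4).

If $d_1=n$, then $(e_a)$ is a unitary basis for $\eta$. As $\Lambda_2$ is isotropic, Parseval's identity gives $\delta_{jk}=\sum_a\eta(e_a,\nu_j)\overline{\eta(e_a,\nu_k)}$. Since $\bar\eta-\eta=2i\omega$, we get $M_{jk}=i\sum_a\eta(e_a,\nu_j)\omega(e_a,\nu_k)$. The terms with $e_a\in TY_q\subset T\Lambda_2$ vanish by isotropy. This proves (5). ∎

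## 5. Complements

**Non-compact manifolds.** Compactness of $X$ served only to provide (1) and to make $F$ bounded. So the theorem holds on any $X$, for compact $\Lambda_j$ and bounded $F$, whenever $\Delta_p$ has a self-adjoint extension satisfying (1). On a complete Kähler manifold with holomorphic $L$ and $E$, this is true of $2\bar\partial^*\bar\partial$ provided $i(R^{K_X^*}+R^E)\ge-C\omega$; see the proof of [MM3, Th. 6.1.1]. This gives the non-compact extension [I1, Th. 5.3].

**Orbifolds.** Let $X$ be an orbifold on which (1) holds. Localize $f_1$ to a piece $U_1$ of $\Lambda_1$, lifted to a chart $\widetilde V\to\widetilde V/\Gamma$. Construct the profiles on $\widetilde V$, and let $[a]$ be the section on $X$ defined by
$$\sum_{\gamma\in\Gamma}\gamma\cdot\big(a(y,z/h,h)\,\sigma^p\big).$$
We still have $A[a]=[\mathcal Aa]$ and $\|[a]\|=O(1)$. Also, $\langle s,[a]\rangle$ equals the pairing on $\widetilde V$ of the lift of $s$ with $a\sigma^p$. So Section 3 is unchanged.

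In (11) there is now one term for each $\gamma$. A lifted piece $U_2$ of $\Lambda_2$ therefore contributes the sum of the expansions (3) for the pairs $(\gamma U_1,U_2)$, provided these intersect cleanly. If the $\Lambda_j$ are themselves orbifolds, one divides by the orders of their local groups. This local formula is the source of the multiplicities in [I1, Th. 5.9].

**Comparison with the statements in [I1].** In the notation of that paper, $dv_{X,\omega}/dv_X=\det(\dot R^L/2\pi)$. With our convention for Hermitian products, (5) is exactly the matrix printed there. With the opposite convention, $M$ must be conjugated. Two further points need care.

1. The norm expansion (6) is stated in [I1] for immersions, but it does not hold for all of them. Passing to a double cover of $\Lambda$ multiplies $\|s_f\|^2$ by $4$ and the integral in (6) by $2$. For an immersion that meets itself cleanly, (3) is the correct statement, and (6) is the contribution of the diagonal in $\Lambda\times_X\Lambda$. The later paper [I2] assumes embeddings.

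2. For $d_1=n$, the statement of [I1, Th. 4.4] has $\det^{1/2}(\dot R^L/2\pi)$ where (4) has $\rho=\det(\dot R^L/2\pi)\,dv_{\Lambda_1}/dv_{\Lambda_1,\omega}$. These agree when $g$ is conformal to $g_\omega$, and in particular in [I1, Th. 1.2]. They differ in general. Suppose the Hermitian form of $g$ has matrix $\left(\begin{smallmatrix}1&i/2\\-i/2&1\end{smallmatrix}\right)$ in the basis $e_1,e_2$. Then $\rho=4/3$, while the printed factor is $\sqrt{4/3}$. The factor $\rho$ is the one that appears in [I1, Th. 4.3] and in the proof of [I1, Th. 4.4].

## References

[BG] L. Boutet de Monvel, V. Guillemin, *The spectral theory of Toeplitz operators*, Ann. of Math. Studies 99, Princeton, 1981.

[BPU] D. Borthwick, T. Paul, A. Uribe, Legendrian distributions with applications to relative Poincaré series, *Invent. Math.* 122 (1995), 359–402.

[C1] L. Charles, Quasimodes and Bohr–Sommerfeld conditions for the Toeplitz operators, *Comm. Partial Differential Equations* 28 (2003).

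[C2] L. Charles, On the spectrum of non degenerate magnetic Laplacian, arXiv:2109.05508.

[GU] V. Guillemin, A. Uribe, The Laplace operator on the $n$-th tensor power of a line bundle: eigenvalues which are uniformly bounded in $n$, *Asymptotic Anal.* 1 (1988), 105–113.

[GUW] V. Guillemin, A. Uribe, Z. Wang, Semiclassical states associated with isotropic submanifolds of phase space, *Lett. Math. Phys.* 106 (2016), 1695–1728.

[H] L. Hörmander, *The analysis of linear partial differential operators III*, Springer, 1985.

[I1] L. Ioos, Quantization and isotropic submanifolds, *Michigan Math. J.* 71 (2022); arXiv:1802.09930.

[I2] L. Ioos, Asymptotics of unitary matrix elements in canonical bases, arXiv:2405.06137.

[ILMM1] L. Ioos, W. Lu, X. Ma, G. Marinescu, Berezin–Toeplitz quantization for eigenstates of the Bochner Laplacian on symplectic manifolds, *J. Geom. Anal.* 30 (2020).

[ILMM2] L. Ioos, W. Lu, X. Ma, G. Marinescu, Bergman kernels and Poincaré series, arXiv:2603.04842.

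[K] Yu. A. Kordyukov, Semiclassical spectral analysis of the Bochner–Schrödinger operator on symplectic manifolds of bounded geometry, *Anal. Math. Phys.* 12 (2022); arXiv:2012.14196.

[MM1] X. Ma, G. Marinescu, The spin$^c$ Dirac operator on high tensor powers of a line bundle, *Math. Z.* 240 (2002), 651–664.

[MM2] X. Ma, G. Marinescu, Generalized Bergman kernels on symplectic manifolds, *Adv. Math.* 217 (2008), 1756–1815.

[MM3] X. Ma, G. Marinescu, *Holomorphic Morse inequalities and Bergman kernels*, Progress in Math. 254, Birkhäuser, 2007.

[Pa] R. Paoletti, A note on scaling asymptotics for Bohr–Sommerfeld Lagrangian submanifolds, *Proc. Amer. Math. Soc.* 136 (2008), 4011–4017.

[RS] M. Reed, B. Simon, *Methods of modern mathematical physics I*, Academic Press, 1980.

[T] Y. Tiba, The first correction term in the asymptotic expansion of Bohr–Sommerfeld Lagrangian states, arXiv:2609.10909.
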